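\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Conj}[Le]{Conjecture}
\newtheorem{Ex}[Le]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\title{The $p$-Laplace system with summable data:\\ Maz'ya's $\Phi$-inequalities and Bourgain--Brezis inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the system $\dv(|\nabla u|^{p-2}\nabla u)=f$, where $f\in L_1(\R^d)$ and $1<p<\infty$, at the limiting exponent $q=d/(d-1)$. In general, the flux $V=|\nabla u|^{p-2}\nabla u$ and the Newtonian field $\nabla\Delta^{-1}f$ lie only in weak $L_q$. We prove that their difference lies in $L_q$, and even in every Lorentz space $L_{q,\nu}$ with $\nu>1$. We also describe all locally Lipschitz positively $q$-homogeneous $\Phi$ for which $\int\Phi(V)\lesssim\|f\|_{L_1}^q$ under a given homogeneous differential constraint on $f$. This carries both Maz'ya's $\Phi$-inequalities and the Bourgain--Brezis inequalities over to nonlinear systems.
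\end{abstract}

\section{The endpoint gradient estimate, linear and nonlinear}
Let $d\geq2$ and $q=d/(d-1)$. If $\Delta u=f$, $f\in L_1(\R^d)$, and $\nabla u$ decays at infinity, then $\nabla u\in L_{q,\infty}$. The fundamental solution shows that the strong inequality
\begin{equation}\label{Strong}
\|\nabla u\|_{L_q(\R^d)}\lesssim\|f\|_{L_1(\R^d)}
\end{equation}
is false. There are two ways to repair it.

The first is to constrain $f$. Bourgain and Brezis~\cite{BB} proved~\eqref{Strong} for divergence free vector fields $f$, and Van Schaftingen~\cite{VS} found all differential constraints that have this effect. See~\cite{HS,StHLS} for Lorentz refinements and~\cite{BVS,Ma1} for Hardy type versions.

The second is to let the integrand change sign. Maz'ya~\cite{Ma1,Ma2} conjectured that
\begin{equation}\label{Mazya}
\Big|\int_{\R^d}\Phi(\nabla u)\Big|\lesssim\|\Delta u\|_{L_1}^q
\end{equation}
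for every locally Lipschitz positively $q$-homogeneous $\Phi$ with zero mean on the unit sphere. Stolyarov~\cite{St} proved the conjecture, together with its analog for fractional integrals; the subject is continued in~\cite{StDom,LZ1,LZ2}. Both repairs follow one principle: an endpoint inequality is true if it passes the test on delta measures. In both, the solution depends on $f$ linearly, and the proofs rely on this.

The same endpoint occurs for the $p$-Laplace system
\begin{equation}\label{System}
\dv V=f,\qquad V=|\nabla u|^{p-2}\nabla u,\qquad 1<p<\infty.
\end{equation}
The natural space for the flux $V$ is again $L_{q,\infty}$; see~\cite{BG,DHM} for the basic theory. Much finer information is contained in the pointwise bound of $|V|$ by the Riesz potential of $|f|$. For equations it is due to Duzaar and Mingione~\cite{DM} and Kuusi and Mingione~\cite{KM1}, with~\cite{DZ,NP} covering small $p$. For systems with $p\geq2$ it was proved in~\cite{KM2}. Such bounds depend on $|f|$ only, so they cannot detect cancellation.

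The nonlinear Calder\'on--Zygmund theory does detect it. If $f=\dv F$, then $\|V\|_{L_t}\lesssim\|F\|_{L_t}$ for finite $t\geq p/(p-1)$ and for slightly smaller $t$, see~\cite{Iw,DiM,IS}. However, $q<p/(p-1)$ when $p<d$. Far below this natural exponent the theory breaks down: Colombo and Tione~\cite{CT} constructed irregular very weak solutions with $f=0$.

We show that the delta measure principle nevertheless holds for~\eqref{System}, for all $p$ and for vector-valued $u$. The reason is that the flux of a point source does not depend on $p$. It turns out that, up to an error in $L_q$, the flux of an \emph{arbitrary} summable source does not depend on $p$ either. To our knowledge, this statement and the $\Phi$-inequalities below are new for every $p\neq2$. Besides classical elliptic theory, the proofs use only the $C^{1,\alpha}$ regularity of $p$-harmonic maps.

\section{Nonlinear $\Phi$-inequalities}
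Fix $d\geq2$, $\ell\geq1$, and $p\in(1,\infty)$. Put $\A(\xi)=|\xi|^{p-2}\xi$ for $\xi\in\R^{\ell\times d}$, with the Euclidean norm. The constants hidden in $\lesssim$ and $\asymp$ may depend on these data and on the other fixed parameters, but not on $u$ or $f$.

\begin{Def}
A \emph{solution} in a domain $\Omega\subset\R^d$ is a map $u\in W^1_{p,\loc}(\Omega,\R^\ell)$ whose flux $V=\A(\nabla u)$ satisfies $\dv V=f\in L_1(\Omega,\R^\ell)$ in the sense of distributions. It is \emph{$p$-harmonic} if $f=0$. It is \emph{entire} if $\Omega=\R^d$ and $R^{-d}\int_{B_R}|V|\to0$ as $R\to\infty$.
\end{Def}
Here $B_r(c)$ is the ball with center $c$ and radius $r$, and $B_r=B_r(0)$. Let $\sigma$ be the surface measure on $S^{d-1}$. The Newtonian field of $f$ is
\begin{equation}
N(x)=\int_{\R^d} f(y)\otimes K(x-y)\,dy,\qquad K(x)=\frac{x}{\sigma(S^{d-1})|x|^d}.
\end{equation}
Let $\Phi\colon\R^{\ell\times d}\to\R$ be locally Lipschitz and satisfy $\Phi(t\xi)=t^q\Phi(\xi)$ for $t>0$. Set
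\begin{equation}
\bar\Phi(a)=\int_{S^{d-1}}\Phi\big(a\otimes K(\zeta)\big)\,d\sigma(\zeta),\qquad a\in\R^\ell.
\end{equation}
Finally, let $\LL=\sum_{|\gamma|=k}L_\gamma\partial^\gamma$ be an operator with constant matrix coefficients that acts on $\R^\ell$-valued functions; we allow $\LL=0$. The space $\KK=\bigcap_\gamma\ker L_\gamma$ consists of the vectors $a$ with $\LL(a\delta_0)=0$.

\begin{Th}\label{Main}
The inequality
\begin{equation}\label{MI}
\int_{\R^d}\Phi\big(|\nabla u|^{p-2}\nabla u\big)\leq C\|f\|_{L_1}^q
\end{equation}
holds with a uniform constant for all solutions in $\R^d$ with $V\in L_q$ and $\LL f=0$ if and only if $\bar\Phi(a)\leq0$ for all $a\in\KK$.
\end{Th}

\begin{Th}\label{Newton}
Let $\nu>1$. Every entire solution satisfies
\begin{align}
\|V-N\|_{L_{q,\nu}(\R^d)}&\lesssim\|f\|_{L_1},\label{Lorentz}\\
\sup_{c\in\R^d}\int_{\R^d}\frac{|V(x)-N(x)|}{|x-c|}\,dx&\lesssim\|f\|_{L_1},\label{Hardy}\\
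\int_{\R^d}\big|\Phi(V)-\Phi(N)\big|&\lesssim\|f\|_{L_1}^q.\label{PhiDiff}
\end{align}
\end{Th}
Theorem~\ref{Newton} assumes no cancellation of $f$ or $\Phi$. It also has a local form.

\begin{Cor}\label{Local}
Let $u$ be a solution in $B_4$, and extend $f$ by zero. For every $\nu>1$,
\begin{equation}
\|V-N\|_{L_{q,\nu}(B_1)}\lesssim\|f\|_{L_1(B_4)}+\|V\|_{L_1(B_4)}.
\end{equation}
\end{Cor}

\begin{Rem}
Theorem~\ref{Newton} extends to measure data and solutions obtained by approximation. Suppose entire solutions $u_j$ satisfy $V_j\to V$ almost everywhere, while the $f_j$ converge weakly to a measure $f$. Then $N_j\to N$ in $L_{1,\loc}$, and Fatou's lemma gives the three bounds with $\liminf\|f_j\|_{L_1}$ in place of $\|f\|_{L_1}$.
\end{Rem}

We illustrate the theorems before describing the proof.

\begin{Ex}
Let $\ell=1$ and $\LL=0$, and apply Theorem~\ref{Main} to $\pm\Phi$. We see that $|\int\Phi(V)|\lesssim\|f\|_{L_1}^q$ exactly when $\Phi$ has zero mean on the sphere. For $p=2$ this is~\eqref{Mazya}. For any $p$ and any solution with $V\in L_q$ we obtain, for instance,
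\begin{equation}
\Big|\int_{\R^d}|\nabla u|^{q(p-1)-2}\big((\partial_1u)^2-(\partial_2u)^2\big)\Big|\lesssim\|f\|_{L_1}^q.
\end{equation}
\end{Ex}

\begin{Ex}
Let $\KK=\{0\}$, as is the case for $\ell=d$ and $\LL=\dv$. The choice $\Phi=|\cdot|^q$ gives the nonlinear Bourgain--Brezis inequality
\begin{equation}\label{NBB}
\big\||\nabla u|^{p-1}\big\|_{L_q}\lesssim\|f\|_{L_1},\qquad\LL f=0.
\end{equation}
For $p\geq d$, and for $p$ slightly below $d$, it can also be deduced from the linear inequality and~\cite{DiM,IS}. That route is not available for smaller $p$.
\end{Ex}

\begin{Ex}
If $f=\dv F$ with $F\in L_q$, then $\|N\|_{L_q}\lesssim\|F\|_{L_q}$. Thus, for entire solutions,
\begin{equation}
\|V\|_{L_q}\lesssim\|F\|_{L_q}+\|f\|_{L_1}.
\end{equation}
Since $f=\dv V$, the limiting regularity $|\nabla u|^{p-1}\in L_q$ holds \emph{if and only if} $f\in\dot W_q^{-1}$. This criterion does not involve $p$. It is fulfilled by every $f$ in the real Hardy space $H_1$.
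\end{Ex}

We now split the proof into two statements. Put $d\mu=|f|\,dx$ and
\begin{equation}
I(x)=\int_{\R^d}\frac{d\mu(y)}{|x-y|^{d-1}},\qquad \|g\|_{s,E}=\Big(\frac1{|E|}\int_E|g|^s\Big)^{1/s}.
\end{equation}
The first statement is the pointwise potential bound. We do not know a reference for it when $\ell>1$ and $p<2$, so we prove it in all cases.

\begin{Th}\label{Pointwise}
Let $u$ be a solution in $\Omega$. For almost every $x$ and every ball $B=B_R(x)\subset\Omega$,
\begin{equation}
|V(x)|\lesssim\|V\|_{1,B}+\int_B\frac{d\mu(y)}{|x-y|^{d-1}}.
\end{equation}
In particular, $|V|\lesssim I$ for entire solutions.
\end{Th}

The second statement carries the cancellation. For a center $c\in\R^d$, write $A_r(c)=B_{2r}(c)\setminus B_r(c)$ and
\begin{equation}
a(c,r)=\int_{B_r(c)}f,\qquad V_c(x)=a(c,|x-c|)\otimes K(x-c).
\end{equation}
Thus, $V_c$ is the flux that Gauss's law would give if $f$ were radial about $c$. For $\theta\in(0,1]$, the quantity
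\begin{equation}
\tau(c,r)=\int_{\R^d}\min\Big(\frac{|y-c|}{r},\frac{r}{|y-c|}\Big)^\theta d\mu(y)
\end{equation}
measures the mass at distance about $r$ from $c$. Note that
\begin{equation}\label{TauInt}
\int_0^\infty\tau(c,r)\,\frac{dr}{r}=\frac2\theta\,\mu(\R^d),\qquad 2^{-\theta}\tau(c,r)\leq\tau(c,2r)\leq2^\theta\tau(c,r).
\end{equation}

\begin{Th}\label{Annulus}
Let $1<s<q$. If $\theta$ is sufficiently small, then every entire solution satisfies
\begin{equation}
r^{d-1}\|V-V_c\|_{s,A_r(c)}\lesssim\tau(c,r),\qquad c\in\R^d,\ r>0.
\end{equation}
\end{Th}
It is essential that the right hand side is linear in $\mu$. We always take $\theta<d/s-(d-1)$.

Section~\ref{SR} derives Theorems~\ref{Main} and~\ref{Newton} from Theorems~\ref{Pointwise} and~\ref{Annulus}. Section~\ref{SC} proves the latter two theorems and Corollary~\ref{Local}. Section~\ref{SD} contains comments and a conjecture. The auxiliary lemmas are collected in Section~\ref{SA}.

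\section{Real variable techniques}\label{SR}
Consider an entire solution. If $f=0$, then $V=0$ by Theorem~\ref{Pointwise}. Otherwise we multiply $u$ by a constant to get $\mu(\R^d)=1$. Define a radial counterpart of $I$ by
\begin{equation}
m(c,r)=\int_{\R^d}\min\Big(1,\frac r{|y-c|}\Big)^{d-1}d\mu(y),\qquad I_c(x)=\frac{m(c,|x-c|)}{|x-c|^{d-1}}.
\end{equation}
The function $m(c,\cdot)$ is continuous and non-decreasing, $m(c,2r)\asymp m(c,r)$, and $\mu(B_r(c))\leq m(c,r)\leq1$. The definitions also give
\begin{equation}\label{Size}
|V_c|\lesssim I_c\lesssim I,\qquad r^{d-1}\|I\|_{1,A_r(c)}\lesssim m(c,r).
\end{equation}
The linear potentials obey the same estimate as $V$:
\begin{equation}\label{LinearAnn}
r^{d-1}\big(\|N-V_c\|_{s,A_r(c)}+\|I-I_c\|_{s,A_r(c)}\big)\lesssim\tau(c,r).
\end{equation}
Indeed, by Minkowski's inequality and scaling, it is enough to consider $c=0$, $r=1$, and a unit mass at a point $y$. The left hand side is then $O(|y|)$ for $|y|<1/2$ and $O(|y|^{1-d})$ for $|y|>4$. It is bounded for the remaining $y$ because $s<q$.

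\begin{Le}\label{Core}
Let $D_c=|V-V_c|+|N-V_c|+|I-I_c|$. For every $c\in\R^d$,
\begin{equation}\label{CoreIneq}
\int_{\R^d}\frac{I^{q-2}(x)D_c(x)}{|x-c|^{d-1}}\,dx\lesssim\int_0^\infty m(c,r)^{q-2}\min\big(\tau(c,r),m(c,r)\big)\frac{dr}r\lesssim1.
\end{equation}
\end{Le}
\begin{proof}
We omit the arguments $(c,r)$. Theorem~\ref{Pointwise} and~\eqref{Size} give $D_c\lesssim I$. Together with~\eqref{Size}, \eqref{LinearAnn}, and Theorem~\ref{Annulus}, this yields
\begin{equation}
\frac1r\int_{A_r(c)}D_c\lesssim\min(\tau,m).
\end{equation}
Since $q\leq2$ and $I\gtrsim I_c$, we have $I^{q-2}(x)|x-c|^{1-d}\lesssim m^{q-2}/r$ on $A_r(c)$. Integration with respect to $dr/r$ proves the first inequality.

By Lemma~\ref{Log} below, the radii with $2^{-i-1}<m\leq2^{-i}$ contribute $O((1+i)2^{-i(q-1)})$ to the middle integral in~\eqref{CoreIneq}. The sum over $i\geq0$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
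A solution in $\R^d$ with $V\in L_q$ is entire. By the definition of $I$,
\begin{equation}
\int_{\R^d}\Phi(V)=\iint\frac{\Phi(V(x))}{I(x)}\,\frac{dx\,d\mu(c)}{|x-c|^{d-1}},
\end{equation}
and the double integral converges absolutely. The assumptions on $\Phi$ imply
\begin{equation}\label{PhiLip}
|\Phi(\xi)-\Phi(\xi')|\lesssim(|\xi|+|\xi'|)^{q-1}|\xi-\xi'|.
\end{equation}
Therefore,
\begin{equation}
\Big|\frac{\Phi(V)}I-\frac{\Phi(V_c)}{I_c}\Big|\leq\frac{|\Phi(V)-\Phi(V_c)|}{I}+|\Phi(V_c)|\frac{|I-I_c|}{I\,I_c}\lesssim I^{q-2}D_c.
\end{equation}
By Lemma~\ref{Core}, replacing $\Phi(V)/I$ with $\Phi(V_c)/I_c$ costs $O(1)$ and preserves absolute convergence. In polar coordinates centered at $c$, the result is
\begin{equation}\label{Formula}
\int_{\R^d}\Phi(V)=\int_{\R^d}\int_0^\infty\frac{\bar\Phi(a(c,r))}{m(c,r)}\,\frac{dr}r\,d\mu(c)+O(1).
\end{equation}

Suppose that $\bar\Phi\leq0$ on $\KK$ and $\LL f=0$. Let $P$ be the orthogonal projection onto $\KK$, and let $a=a(c,r)$. We have $|a|\leq m$, while $|a-Pa|\lesssim\tau$ by Lemma~\ref{Constraint}. Hence,
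\begin{equation}
\bar\Phi(a)\leq\bar\Phi(a)-\bar\Phi(Pa)\lesssim m^{q-1}\min(\tau,m).
\end{equation}
Now~\eqref{MI} follows from~\eqref{Formula} and the second inequality in~\eqref{CoreIneq}.

Conversely, take $a\in\KK$ and a radial $\varphi\in C_0^\infty$ with unit integral. Let $f(x)=a(\eps^{-d}\varphi(x/\eps)-\varphi(x))$. Then $\LL f=0$. The field $V=(\int_{B_{|x|}}f)\otimes K(x)$ is continuous and compactly supported, $\dv V=f$, and $\A^{-1}(V)$ is the gradient of a radial map. For this solution, $\|f\|_{L_1}=O(1)$ and $\int\Phi(V)=\bar\Phi(a)\log(1/\eps)+O(1)$ as $\eps\to0$. So~\eqref{MI} forces $\bar\Phi(a)\leq0$.
\end{proof}

The Lorentz bound needs a covering argument.

\begin{Le}\label{LorentzLe}
Let $\mu$ be any absolutely continuous probability measure, let $1<s<q$, and let $\nu=q/s$. Suppose that $|W|\leq I$ and $r^{d-1}\|W\|_{s,A_r(c)}\leq\tau(c,r)$ for all $c$ and $r$. Then $\|W\|_{L_{q,\nu}}\lesssim1$.
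\end{Le}
\begin{proof}
Since $\theta<d/s-(d-1)$, summation over the annuli $A_{2^{-j}r}(c)$, $j\geq1$, gives
\begin{equation}\label{BallEst}
r^{d-1}\|W\|_{s,B_r(c)}\lesssim\tau(c,r).
\end{equation}
Fix $\gamma\in(1/\nu,1)$. Given $x$, choose radii $\rho_i$ with $\mu(B_{\rho_i}(x))=2^{-i}$. Then
\begin{equation}
I(x)\leq\sum_{i\geq1}2^{-i}\rho_i^{1-d}\lesssim\sup_{k\in\Z}\,2^{k(1-d)}\mu(B_{2^k}(x))^\gamma.
\end{equation}
As $d\gamma>d-1$, for almost every $x$ the supremum is attained at some $k(x)$. For this $k$ we have $\mu(B_{2^{k+2}}(x))\lesssim\mu(B_{2^k}(x))$.

For each $k$, choose a maximal $2^k$-separated subset of $\{x: k(x)=k\}$ and take the balls of radius $2^k$ centered at its points. The chosen balls of equal radius have bounded overlap. If $r_B$ denotes the radius of a chosen ball $B$, then almost everywhere
\begin{equation}
|W|\lesssim\sup_Bg_B,\qquad g_B=\min\big(|W|,\mu(B)^\gamma r_B^{1-d}\big)\chi_B.
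\end{equation}
The functional $\|g\|_{L_{q,\nu}}^\nu=\int_0^\infty\lambda^{\nu-1}|\{|g|>\lambda\}|^{1/s}d\lambda$ is subadditive with respect to suprema. Let $t=\mu(B)^\gamma$ and $c\in B$. Chebyshev's inequality, \eqref{BallEst}, and the identity $d/s=(d-1)\nu$ give
\begin{equation}
\|g_B\|_{L_{q,\nu}}^\nu\lesssim\int_0^t\lambda^{\nu-1}\min\Big(1,\frac{\tau(c,2r_B)}\lambda\Big)d\lambda\lesssim t^{\nu-1}\min\big(t,\tau(c,2r_B)\big).
\end{equation}
Moreover, $\mu(B_{2r_B}(c))\asymp\mu(B)$. We average over $c\in B$ with respect to $\mu$ and sum over $B$. With $\mu_k(c)=\mu(B_{2^k}(c))$, we get
\begin{equation}
\|W\|_{L_{q,\nu}}^\nu\lesssim\int_{\R^d}\sum_{k\in\Z}\mu_k(c)^{\gamma(\nu-1)-1}\min\big(\mu_k(c)^\gamma,\tau(c,2^k)\big)\,d\mu(c).
\end{equation}
By Lemma~\ref{Log} with $t=2^{-i\gamma}$, the indices $k$ with $2^{-i-1}<\mu_k(c)\leq2^{-i}$ contribute $O((1+i)2^{-i(\gamma\nu-1)})$ to the inner sum. It remains to recall that $\gamma\nu>1$.
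\end{proof}

\begin{proof}[Proof of Theorem~\ref{Newton}]
By Theorems~\ref{Pointwise} and~\ref{Annulus} and by~\eqref{LinearAnn}, a constant multiple of $W=V-N$ satisfies the assumptions of Lemma~\ref{LorentzLe}, for any $s\in(1,q)$. This proves~\eqref{Lorentz} for $1<\nu<q$, and hence for all $\nu>1$. Integrating the same annulus estimate with respect to $dr/r$ and using~\eqref{TauInt}, we obtain~\eqref{Hardy}. Finally, by~\eqref{PhiLip} and Lemma~\ref{Core},
\begin{equation*}
\int|\Phi(V)-\Phi(N)|\lesssim\int I^{q-1}|W|\leq\iint\frac{I^{q-2}(x)D_c(x)}{|x-c|^{d-1}}\,dx\,d\mu(c)\lesssim1.\qedhere
\end{equation*}
\end{proof}

\section{Compactness techniques}\label{SC}
We use the regularity theorem of Uhlenbeck~\cite{Uh} and Tolksdorf~\cite{To} (see also~\cite{AF2} for $p<2$): a $p$-harmonic map $h$ in $B_2$ satisfies $\|\nabla h\|_{C^{\alpha}(B_1)}\lesssim\|\nabla h\|_{L_p(B_2)}$ for some $\alpha=\alpha(d,\ell,p)>0$. The usual absorption argument lowers the exponent on the right to $p-1$. Since $\A$ is locally H\"older, the flux of $h$ obeys, with another $\alpha>0$,
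\begin{equation}\label{Reg}
\|V\|_{C^\alpha(B_1)}\lesssim\|V\|_{L_1(B_2)}.
\end{equation}
We also use two symmetries. Multiplication of $u$ by a constant multiplies $V$ and $f$ by the same factor. The rescaling $u\mapsto u(x+r\,\cdot)/r$ preserves the values of $V$ and multiplies masses by $r^{1-d}$.

Call $s\in(1,q)$ \emph{admissible} if the conclusion of Lemma~\ref{Compact} below holds with this $s$. That lemma says that all $s\in(1,\frac{pd}{pd-1})$ are admissible. As in~\cite{KM2}, we distinguish a degenerate and a non-degenerate regime. Lemma~\ref{Compact} serves the former and the next lemma serves the latter.

\begin{Le}\label{Linearization}
Let $s$ be admissible. Let $h_j$ be smooth $p$-harmonic maps in a domain $\Omega$ that converge in $C^\infty_{\loc}$ to a map $h$ whose gradient does not vanish. Put $U_j=\A(\nabla h_j)$. Let $u_j$ be solutions and let $\eps_j\to0$ be positive numbers such that
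\begin{equation}
Z_j=\frac{V_j-U_j}{\eps_j}\ \text{is bounded in } L_{s,\loc}(\Omega),\qquad \frac{f_j}{\eps_j}\to0\ \text{in } L_{1,\loc}(\Omega).
\end{equation}
Then a subsequence of $Z_j$ converges in $L_{s,\loc}$ to a field $Z=D\A(\nabla h)\nabla v$, where $v\in C^\infty(\Omega,\R^\ell)$ and $\dv Z=0$.
\end{Le}
\begin{proof}
In this proof the constants may depend on the sequences and on compact subsets of $\Omega$, but not on $j$.

\emph{Step 1: large deviations are negligible.} We claim that for any compact $E\subset\Omega$ and any $\kappa>0$,
\begin{equation}\label{Negligible}
\int_{E\cap\{|V_j-U_j|>\kappa\}}|V_j-U_j|^s=o(\eps_j^s).
\end{equation}
Let $U$ range over a bounded set of constant matrices that contains the values of all $U_j$ on $E$. Interpolating between~\eqref{Reg} and $L_s$, we find $\eta\in(0,\kappa/4)$ with the following property: if the flux of a $p$-harmonic map satisfies $\|V-U\|_{s,B_{10}}\leq2\eta$, then $|V-U|\leq\kappa/2$ on $B_5$. Since $s$ is admissible, for every $\kappa'>0$ there is $\delta>0$ such that any solution with $\|V-U\|_{s,B_{10}}\leq2\eta$ and $\mu(B_{10})\leq10^{d-1}\delta$ satisfies
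\begin{equation}\label{EpsReg}
\int_{B_5\cap\{|V-U|>3\kappa/4\}}|V-U|^s\leq\kappa'.
\end{equation}

Choose $r_0$ so small that the balls $B_{10r_0}(x)$, $x\in E$, lie in a compact subset of $\Omega$ and every $U_j$ oscillates by at most $\eta$ on each of them. For $x\in E$, consider
\begin{equation}
\phi(r)=\eta^{-s}\|V_j-U_j\|_{s,B_r(x)}^s+\delta^{-1}r^{1-d}\mu_j(B_r(x)).
\end{equation}
If $j$ is large, then $\phi<1$ on $[r_0,10r_0]$ for all $x\in E$. For almost every $x$ in the domain of integration in~\eqref{Negligible}, we have $\phi>1$ near zero. Thus, there is a largest $r_x<r_0$ with $\phi(r_x)=1$. Since $\phi(10r_x)\leq1$, the rescaled estimate~\eqref{EpsReg} applies to $B_{10r_x}(x)$ with $U=U_j(x)$.

By Vitali's lemma, there are disjoint balls $B^i$ among the $B_{r_x}(x)$ whose fivefold dilations cover all these points $x$. On each $B^i$, one of the two terms of $\phi$ is at least $1/2$. Hence $\sum_i|B^i|\lesssim(\eps_j/\eta)^s+(\eps_j/\delta)^q$. The integral in~\eqref{Negligible} is $O(\kappa'\sum_i|B^i|)$. As $q>s$ and $\eta$ does not depend on $\kappa'$, the claim follows.

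\emph{Step 2: Lipschitz truncation} (compare~\cite{AF1}). Fix smooth bounded domains $\Omega'\Subset\Omega''\Subset\Omega$ and a small $r_1>0$. Let $G_j$ be the set of Lebesgue points $x\in\Omega''$ of $u_j$ such that
\begin{equation}
\|V_j-U_j\|_{1,B_r(x)}\leq1\quad\text{and}\quad\mu_j(B_r(x))\leq r^{d-1}\qquad\text{for all } r\leq2r_1.
\end{equation}
By the weak type maximal inequality and~\eqref{Negligible} with $\kappa=1/2$, the first condition fails on a set of measure $o(\eps_j^s)$. By Vitali's lemma, the second fails on a set of measure $O(\eps_j^q)$. Thus, $|\Omega''\setminus G_j|=o(\eps_j^s)$.

Let $x\in G_j$ and $r\leq r_1$. Lemma~\ref{Truncation} provides a vector $b(x,r)$ such that $|u_j-b(x,r)|\lesssim r$ on all of $B_r(x)$ except a prescribed small proportion. Comparing overlapping balls, we get $|b(x,r)-b(x,r/2)|\lesssim r$, and so $|u_j(x)-b(x,r)|\lesssim r$. In the same way, $|b(x,r)-b(y,r)|\lesssim r$ if $y\in G_j$ and $|x-y|=r$.

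Therefore $|u_j(x)-u_j(y)|\lesssim|x-y|$ for $x,y\in G_j$ with $|x-y|\leq r_1$. For large $j$, any two points of $G_j\cap\Omega'$ are joined by a chain of boundedly many such pairs. So the restrictions of $u_j-h_j$ to $G_j\cap\Omega'$ extend to uniformly Lipschitz maps $w_j$. Define $R_j$ on $\Omega'$ by
\begin{equation}
V_j-U_j=D\A(\nabla h_j)\nabla w_j+R_j.
\end{equation}
If $\kappa$ is small, Taylor's formula gives $|R_j|\lesssim\kappa|V_j-U_j|$ almost everywhere on $G_j\cap\{|V_j-U_j|\leq\kappa\}$. The rest of $\Omega'$ has measure $o(\eps_j^s)$, and there $|R_j|\lesssim1+|V_j-U_j|$. In view of~\eqref{Negligible}, $\|R_j\|_{L_s(\Omega')}=o(\eps_j)$.

\emph{Step 3: the limit.} The tensor $D\A(\nabla h)$ is smooth and positive definite. Hence the maps $v_j=w_j/\eps_j$, with their means subtracted, are bounded in $W_s^1(\Omega')$. Since $s<q$, the space $L_1(\Omega')$ embeds into $W_s^{-1}(\Omega')$. It follows that $\dv(D\A(\nabla h)\nabla v_j)\to0$ in $W_s^{-1}(\Omega')$. Pass to a subsequence that converges in $L_s(\Omega')$, and apply the classical interior estimate
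\begin{equation}
\|\nabla w\|_{L_s(E)}\lesssim\big\|\dv(D\A(\nabla h)\nabla w)\big\|_{W_s^{-1}(\Omega')}+\|w\|_{L_s(\Omega')},\qquad E\Subset\Omega',
\end{equation}
to $w=v_j-v_k$. We see that $v_j$ converges in $W^1_{s,\loc}(\Omega')$ to a solution $v$ of the linearized system, which is smooth. An exhaustion of $\Omega$ by domains $\Omega'$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Pointwise}]
Fix $s\in(1,\frac{pd}{pd-1})$ and put $E(r)=\min_U\|V-U\|_{s,B_r(x)}$, where $U$ runs through constant matrices. We will find $\rho_1,\rho_2\in(0,1/2)$ and $C$ such that
\begin{equation}\label{Excess}
\min_{i=1,2}E(\rho_ir)\leq\tfrac12E(r)+Cr^{1-d}\mu(B_r(x)).
\end{equation}
Assume $x=0$, $r=1$, and $E(1)>0$, and let $U$ be the minimizer for $E(1)$.

For affine $h$ with $|\nabla h|=1$, a field $Z$ as in Lemma~\ref{Linearization} comes from a system with constant coefficients. If $\|Z\|_{s,B_1}\leq1$, then $Z$ is Lipschitz on $B_{1/2}$ with a uniform constant. Choose $\rho_1$ so that all these fields oscillate by at most $1/4$ on $B_{\rho_1}$. We normalize $|U|=1$ and argue by contradiction, using Lemma~\ref{Linearization}. This gives $\delta>0$ such that $E(\rho_1)\leq E(1)/2$ whenever $E(1)\leq\delta|U|$ and $\mu(B_1)\leq\delta E(1)$.

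If $E(1)>\delta|U|$, normalize $E(1)=1$, so that $\|V\|_{s,B_1}\leq1+1/\delta$. By~\eqref{Reg}, there is $\rho_2$ such that all $p$-harmonic fluxes with this bound oscillate by at most $1/4$ on $B_{\rho_2}$. Lemma~\ref{Compact} then gives $\delta'\in(0,\delta)$ such that $E(\rho_2)\leq E(1)/2$ whenever $\mu(B_1)\leq\delta'E(1)$.

In the remaining case $\mu(B_1)>\delta'E(1)$, and~\eqref{Excess} follows from $E(\rho_1)\lesssim E(1)$.

Now start from $r_0=R/2$ and let $r_{k+1}$ be the better of the radii $\rho_1r_k$ and $\rho_2r_k$. Summing~\eqref{Excess}, we get
\begin{equation}
\sum_kE(r_k)\lesssim E(r_0)+\sum_kr_k^{1-d}\mu(B_{r_k}(x))\lesssim E(r_0)+\int_B\frac{d\mu(y)}{|x-y|^{d-1}}.
\end{equation}
At a Lebesgue point of $V$, telescoping the averages gives $|V(x)|\lesssim\|V\|_{s,B_{r_0}(x)}+\sum_kE(r_k)$. Finally, Lemma~\ref{Truncation} bounds $\|V\|_{s,B_{r_0}(x)}$ by a multiple of $\|V\|_{1,B}+R^{1-d}\mu(B)$.
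\end{proof}

Theorem~\ref{Pointwise} shows that the fluxes in Lemma~\ref{Compact} are locally bounded in $L_{q,\infty}$. Consequently, \emph{every $s\in(1,q)$ is admissible}.

The proof of Theorem~\ref{Annulus} rests on two Liouville theorems. For $\ell=1$, the first goes back to Kichenassamy and V\'eron~\cite{KV}. Systems have no comparison principle, and we reduce them to the scalar case by a monotonicity argument.

\begin{Le}\label{Liouville}
Let $h$ be $p$-harmonic in $\R^d\setminus\{0\}$, and let its flux satisfy $|V(x)|\leq C|x|^{1-d}$. Then $V=a\otimes K$ for some $a\in\R^\ell$.
\end{Le}
\begin{proof}
Let $a$ be the total flux of $V$ through the spheres centered at the origin. With $\beta=(d-1)/(p-1)$, we have $|\nabla h(x)|\lesssim|x|^{-\beta}$. Let $h_a$ be a radial map whose flux is $a\otimes K$.

\emph{The case $p=d$.} Put $w=h-h_a$ and integrate the non-negative function $(V-a\otimes K):\nabla w$ by parts over $\{r<|x|<R\}$. The field $V-a\otimes K$ has zero total flux, so we may subtract the spherical means of $w$ in the boundary terms. The term on the sphere of radius $t$ is then bounded by a multiple of $t\max_{|x|=t}|\nabla w|$, which is $O(1)$.

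Thus, the integral over $\R^d$ is finite, and the integrals over $A_t(0)$ tend to zero as $t\to0$ and as $t\to\infty$. These integrals are scale invariant, and the rescaled gradients are equicontinuous by~\eqref{Reg}. Strict monotonicity of $\A$ gives $t\max_{|x|=t}|\nabla w|\to0$ at both ends. So the integral over $\R^d$ vanishes, and $\nabla w=0$.

\emph{The case $p\neq d$.} Subtract from $h$ its limit at infinity if $\beta>1$, and its limit at the origin if $\beta<1$. Then $|h|\lesssim\Gamma$, where $\Gamma(x)=|x|^{1-\beta}$. The maps $\lambda^{\beta-1}h(\lambda\,\cdot)$, $\lambda>0$, all have total flux $a$. They are precompact in $C^1_{\loc}(\R^d\setminus\{0\})$.

Assume first that $h$ is scalar and non-negative. Let $t$ be either $\sup h/\Gamma$ or $\inf h/\Gamma$. Some limit $g$ of rescalings of $h$ touches $t\Gamma$ from one side. If $t=0$, then $g=0$ by the strong minimum principle. If $t>0$, then $\nabla g=t\nabla\Gamma\neq0$ at each touching point. Near such a point, $g-t\Gamma$ solves a uniformly elliptic linear equation, so the touching set is open and $g=t\Gamma$. In both cases $t\Gamma$ has total flux $a$. Hence $\sup h/\Gamma=\inf h/\Gamma$, and $h$ is a multiple of $\Gamma$.

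For general $h$, define the vector field $X=V^Th/|h|$, with $X=0$ where $h=0$. It is the locally bounded pointwise limit of the fields $V^Th/\sqrt{\eps^2+|h|^2}$. Their divergence equals $V:\nabla(h/\sqrt{\eps^2+|h|^2})\geq0$. Therefore $\dv X\geq0$, and the total flux $M(r)$ of $X$ through $\partial B_r$ is a bounded non-decreasing function of $r$ (defined almost everywhere).

Suppose $M$ is constant. Then $\dv X=0$. On the open set $\{h\neq0\}$,
\begin{equation}
\dv X=|\nabla h|^{p-2}\,|h|\,\big|\nabla(h/|h|)\big|^2,
\end{equation}
where the right hand side is read as zero if $\nabla h=0$. So $h/|h|$ is locally constant there. It follows that $X=|\nabla|h||^{p-2}\nabla|h|$ almost everywhere, that is, $|h|$ is a non-negative scalar $p$-harmonic function. By the scalar case, $|h|=t\Gamma$. Thus, $h$ is a constant vector times $\Gamma$, $V=a\otimes K$, and $M=\operatorname{sign}(1-\beta)|a|$.

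It remains to show that $M$ is always constant. Convergence of maps in $C^1_{\loc}$ implies convergence of their fields $X$ in $L_{1,\loc}$, because the gradient of the limit vanishes almost everywhere on its zero set. The limits of rescalings of $h$ as $\lambda\to0$ and $\lambda\to\infty$ therefore have constant functions $M$, equal to $M(0+)$ and $M(\infty)$ respectively. By the previous paragraph, both constants equal $\operatorname{sign}(1-\beta)|a|$. Since $M$ is monotone, it is constant.
\end{proof}

\begin{Le}\label{LinLiouville}
Let $a\neq0$ and $\A(\nabla h)=a\otimes K$. Let $v$ be smooth in $\R^d\setminus\{0\}$, and let $Z=D\A(\nabla h)\nabla v$ satisfy $\dv Z=0$ and $|Z(x)|\leq C|x|^{1-d}$. Then $Z=b\otimes K$ for some $b\in\R^\ell$.
\end{Le}
\begin{proof}
Write $x=r\zeta$ with $|\zeta|=1$, and let $e=a/|a|$. Up to a positive constant,
\begin{equation}
Z=r^{-\beta(p-2)}\big(\nabla v+(p-2)\langle\partial_rv,e\rangle\,e\otimes\zeta\big),\qquad\beta=\frac{d-1}{p-1}.
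\end{equation}
In particular, $|\nabla v|\lesssim r^{-\beta}$. In an orthonormal basis of $\R^\ell$ that contains $e$, each coordinate of $v$ solves
\begin{equation}
\kappa\,r^{2-\beta}\partial_r(r^\beta\partial_rv)+\Delta_{S^{d-1}}v=0,\qquad\kappa\in\{1,p-1\}.
\end{equation}
The coefficient of a spherical harmonic of degree $n\geq1$ is $O(r^{1-\beta})$ on $(0,\infty)$. It is also a combination of the two powers $r^\lambda$ with $\kappa\lambda(\lambda+\beta-1)=n(n+d-2)$. Neither exponent equals $1-\beta$, so the coefficient vanishes. Thus, $v$ is radial and $Z=z(r)\otimes\zeta$. The equation $\dv Z=0$ says that $r^{d-1}z(r)$ is constant.
\end{proof}

The next statement is a three-annulus lemma in the spirit of~\cite{Si}. Its feature is that no smallness or non-degeneracy is required. For $s\in(1,q)$ and $k\in\Z$, put
\begin{equation}
e_k=2^{k(d-1)}\big\|V-a(0,2^k)\otimes K\big\|_{s,A_{2^k}(0)}.
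\end{equation}

\begin{Le}\label{Three}
There is a natural number $L$ such that every solution in $B_{2^{L+1}}$ satisfies
\begin{equation}
e_0\leq\tfrac12\max_{|k|\leq L}e_k+L\,\mu\big(B_{2^{L+1}}\setminus B_{2^{-L}}\big).
\end{equation}
\end{Le}
\begin{proof}
Suppose $u_j$ violates the inequality with $L=j$. Let $\eps_j>0$ and $a_j$ be its quantities $e_0$ and $a(0,1)$. Then $e_k\leq2\eps_j$ for $|k|\leq j$, and $\mu_j(B_{2^{j+1}}\setminus B_{2^{-j}})\leq\eps_j/j$. Hence the fields $Z_j=(V_j-a_j\otimes K)/\eps_j$ satisfy
\begin{equation}\label{Normalized}
\|Z_j\|_{s,A_1(0)}=1,\qquad2^{k(d-1)}\|Z_j\|_{s,A_{2^k}(0)}\lesssim1\quad\text{for }|k|\leq j.
\end{equation}
By the divergence theorem, their total flux through $\partial B_r$ has norm at most $1/j$ for almost every $r\in(2^{-j},2^j)$. Passing to a subsequence, we are in one of two cases. In each, the compactness lemmas are applied on an exhaustion of $\R^d\setminus\{0\}$.

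If $|a_j|/\eps_j$ is bounded, normalize $\eps_j=1$ and assume that $a_j$ converges. By Lemma~\ref{Compact}, a subsequence of $V_j$ converges in $L_{s,\loc}$ to the flux of a $p$-harmonic map in $\R^d\setminus\{0\}$. By~\eqref{Normalized} and~\eqref{Reg}, this flux is $O(|x|^{1-d})$, so Lemma~\ref{Liouville} applies.

If $|a_j|/\eps_j\to\infty$, normalize $|a_j|=1$ and assume that $a_j$ converges. Apply Lemma~\ref{Linearization} with $U_j=a_j\otimes K$. By~\eqref{Normalized} and the scale invariant interior estimates for the linearized system, the limit of $Z_j$ is $O(|x|^{1-d})$. So Lemma~\ref{LinLiouville} applies.

In both cases $Z_j\to b\otimes K$ in $L_{s,\loc}(\R^d\setminus\{0\})$. The total flux of the limit is zero, so $b=0$. This contradicts the first relation in~\eqref{Normalized}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Annulus}]
We may assume $c=0$ and $r=1$. Since $|V|\lesssim I$ and $s<q$, the sequence $e_k$ is bounded. Choose $\theta$ with $2^{\theta L}\leq3/2$, and let $S=\sup_k2^{-\theta|k|}e_k$. Lemma~\ref{Three}, applied at each scale $2^k$, gives
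\begin{equation}\label{Iteration}
S\leq\tfrac34S+L\sup_k2^{-\theta|k|}\mu\big(B_{2^{k+L+1}}\setminus B_{2^{k-L}}\big)\leq\tfrac34S+C\tau(0,1).
\end{equation}
Thus, $e_0\lesssim\tau(0,1)$. On $A_1(0)$, we also have $|V_0-a(0,1)\otimes K|\lesssim\mu(A_1(0))\lesssim\tau(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Local}]
Normalize $\|f\|_{L_1(B_4)}+\|V\|_{L_1(B_4)}=1$. Define $I$ and $\tau$ by means of the larger measure $d\mu=(|f|+\chi_{B_4})\,dx$, whose mass is comparable to one. Theorem~\ref{Pointwise} gives $|V|\lesssim I$ in $B_3$. By Lemma~\ref{LorentzLe}, it suffices to prove the annulus estimate for $W=(V-N)\chi_{B_1}$. Only the annuli $A_r(c)$ that meet $B_1$ matter.

If $r>1/8$, then $r^{d-1}\|W\|_{s,A_r(c)}\lesssim r^{d-1-d/s}\lesssim r^{-\theta}\lesssim\tau(c,r)$; the last inequality is due to the added mass.

If $r\leq1/8$, then $c\in B_2$. Repeat~\eqref{Iteration} with center $c$, using only the radii $2^kr\leq1/4$. Lemma~\ref{Three} applies at all but the $L$ largest of them. At those, $e_k\lesssim1\lesssim\mu(A_{2^kr}(c))$, so~\eqref{Iteration} still holds. Together with~\eqref{LinearAnn}, it gives the required estimate.
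\end{proof}

\section{Discussion}\label{SD}
\paragraph{Relation to the linear theory.} The idea of comparing a potential with that of a delta measure, with an error linear in the dispersed mass, is taken from Lemma~3.1 in~\cite{St}. There the errors are added up by splitting the kernel and imitating a martingale argument. For~\eqref{System} there is no kernel to split. Instead, for each $x$ we pick the center $c$ at random, with probability proportional to its contribution to $I(x)$. For $p=2$, Theorem~\ref{Annulus} reduces to the elementary bound~\eqref{LinearAnn}, so Lemma~\ref{Core} and formula~\eqref{Formula} give a short proof of~\eqref{Mazya}. The main term in~\eqref{Formula} depends only on $f$ and $\bar\Phi$.

\paragraph{The exponent $\nu=1$.} The series at the end of the proof of Lemma~\ref{LorentzLe} diverges for $\nu=1$, and we make no claim about~\eqref{Lorentz} in that case. If $\KK=\{0\}$ and $\LL f=0$, then $\|N\|_{L_{q,1}}\lesssim\|f\|_{L_1}$ by~\cite{StHLS}. Theorem~\ref{Newton} thus improves~\eqref{NBB} to $L_{q,\nu}$ for every $\nu>1$. To reach the last exponent, one apparently needs a version of Theorem~\ref{Annulus} with many centers.

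\begin{Conj}
Every entire solution satisfies $\|V\|_{L_{q,1}}\lesssim\|N\|_{L_{q,1}}+\|f\|_{L_1}$.
\end{Conj}

\section{Auxiliary lemmas}\label{SA}
The first two lemmas use the truncation method of~\cite{BG} in the vectorial form of~\cite{DHM}; compare also the $p$-harmonic approximation in~\cite{KM2}. We give proofs because we need local statements for all $p>1$.

\begin{Le}\label{Truncation}
Let $u$ be a solution in $B_2$ with $\|V\|_{L_1(B_2)}+\mu(B_2)\leq1$. There is $b\in\R^\ell$ such that for all $t\geq1$,
\begin{equation}\label{Tails}
\big|B_1\cap\{|u-b|>t\}\big|\lesssim t^{-q(p-1)},\qquad\big|B_1\cap\{|V|>t\}\big|\lesssim t^{-\frac{pd}{pd-1}}.
\end{equation}
\end{Le}
\begin{proof}
Let $\psi\in C^1[0,\infty)$ be bounded, concave, and non-decreasing, with $\psi(0)=0$. The map $T(z)=\psi(|z|)z/|z|$ is $C^1$, and $DT(z)$ is a symmetric matrix bounded below by $\psi'(|z|)$. By mollification, the system may be tested with bounded compactly supported maps in $W^1_p$. The test map $\eta T(u-b)$, where $0\leq\eta\in C_0^\infty(B_2)$, gives
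\begin{equation}\label{Energy}
\int\eta\,\psi'(|u-b|)|\nabla u|^p\leq\int|\nabla\eta|\,\psi(|u-b|)|V|+\sup\psi\int\eta\,d\mu.
\end{equation}
Denote by $T_t$ the map generated by a function $\psi\leq2t$ with $\psi(\rho)=\rho$ on $[0,t]$. This choice yields
\begin{equation}\label{Level}
\int_{B_1\cap\{|u-b|<t\}}|\nabla u|^p\lesssim t,\qquad b\in\R^\ell,\ t>0.
\end{equation}

Let $\omega(b,t)$ be the proportion of $B_1$ on which $|u-b|<t$. The Sobolev--Poincar\'e inequality for the embedding $W_p^1(B_1)\subset L_{pq}(B_1)$, applied to $\min(|u-b|,2t)$, shows that
\begin{equation}\label{Median}
\min\big(\omega(b,t),1-\omega(b,2t)\big)\lesssim t^{-q(p-1)}.
\end{equation}
Let $t_0$ be the infimum of all $t$ such that $\omega(b,t)\geq1/2$ for some $b$. If $t_0>0$, cover a corresponding ball of radius $2t_0$ in $\R^\ell$ by boundedly many balls of radius $t_0/4$. One of their centers $b'$ satisfies $\omega(b',t_0/4)\gtrsim1$, whereas $\omega(b',t_0/2)<1/2$. By~\eqref{Median}, $t_0\lesssim1$.

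Now choose $b$ with $\omega(b,t_0+1)\geq1/2$. Then~\eqref{Median} gives the first bound in~\eqref{Tails}. By~\eqref{Level},
\begin{equation}
\big|B_1\cap\{|V|>\lambda\}\big|\lesssim t\lambda^{-p/(p-1)}+t^{-q(p-1)},
\end{equation}
and optimization in $t$ gives the second bound.
\end{proof}

\begin{Le}\label{Compact}
Let $1<s<\frac{pd}{pd-1}$. Let $u_j$ be solutions in a domain $\Omega$ such that $V_j$ is bounded and $f_j\to0$ in $L_{1,\loc}(\Omega)$. Then a subsequence of $V_j$ converges in $L_{s,\loc}(\Omega)$ to the flux of a $p$-harmonic map $h\colon\Omega\to\R^\ell$.
\end{Le}
\begin{proof}
The vectors $b$ of Lemma~\ref{Truncation} for two overlapping balls differ by a bounded amount. So it suffices to work in one ball $B_1$, where~\eqref{Tails} and~\eqref{Level} hold for all $u_j$ with $b=0$. Since $|DT_t(z)|\lesssim\min(1,t/|z|)$ and $p>1$, summation of~\eqref{Level} over dyadic levels bounds $T_t(u_j)$ in $W_p^1(B_1)$. By Rellich's theorem and~\eqref{Tails}, a subsequence of $u_j$ converges almost everywhere to a finite map $h$, and $T_t(u_j)\to T_t(h)$ weakly in $W_p^1$. Define $\nabla h=\nabla T_t(h)$ on $\{|h|<t\}$.

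\emph{Convergence of gradients.} Fix $M>0$ and put $w=T_{3M}(h)$. Let $\vartheta\geq0$ be a smooth function on $\R^\ell$ that equals $1$ for $|z|\leq M$ and $0$ for $|z|\geq2M$. Let $0\leq\eta\in C_0^\infty(B_1)$. Testing with $\eta\,\vartheta(u_j)T_t(u_j-w)$ and using~\eqref{Level} for the derivative of $\vartheta(u_j)$, we obtain
\begin{equation}
\int\eta\,\vartheta(u_j)\,V_j:\big(DT_t(u_j-w)\nabla(u_j-w)\big)\leq Ct,
\end{equation}
with $C$ independent of $j$ and $t$. The measure of $E_j=\{|u_j|<2M,\ |u_j-w|>t\}$ tends to zero. On $E_j$, the integrand is bounded below by $-C|V_j||\nabla w|$. The integral of this bound tends to zero by H\"older's inequality and~\eqref{Level}.

Outside $E_j$, the factor $DT_t$ is the identity wherever $\vartheta(u_j)\neq0$. Also, by the weak convergence of $T_{3M}(u_j)$, the integral of $\eta\,\vartheta(u_j)\A(\nabla w):\nabla(u_j-w)$ over $B_1\setminus E_j$ tends to zero. Therefore,
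\begin{equation}
\limsup_{j\to\infty}\int_{B_1\setminus E_j}\eta\,\vartheta(u_j)\big(\A(\nabla u_j)-\A(\nabla w)\big):(\nabla u_j-\nabla w)\leq Ct.
\end{equation}
Since $t$ is arbitrary, this non-negative integrand tends to zero in measure. As $\A$ is strictly monotone and $M$ and $\eta$ are arbitrary, $\nabla u_j\to\nabla h$ in measure. By~\eqref{Tails}, $V_j\to V=\A(\nabla h)$ in $L_s(B_1)$, and $\dv V=0$.

\emph{The limit has locally finite energy.} By Fatou's lemma, $h$ satisfies~\eqref{Energy} in $B_1$ with $b=0$ and $\mu=0$. By monotone convergence, this extends to $\psi(\rho)=(1+\rho)^\gamma-1$, where $0<\gamma\leq1$. Put $H=1+|h|$, and call $\gamma$ good if $H^\gamma|V|\in L_{1,\loc}$. Small $\gamma$ are good by~\eqref{Tails} and H\"older's inequality.

If $\gamma\leq1$ is good, then $H^{\gamma-1}|\nabla h|^p\in L_{1,\loc}$. The Sobolev embedding, applied to the truncations of $H^{(p-1+\gamma)/p}$, gives $H^{q(p-1+\gamma)}\in L_{1,\loc}$. With $\kappa=(q-1)(p-1)/p$, Young's inequality gives
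\begin{equation}
H^{\gamma+\kappa}|\nabla h|^{p-1}\leq H^{\gamma-1}|\nabla h|^p+H^{q(p-1)+\gamma}.
\end{equation}
So $\gamma+\kappa$ is good. After finitely many steps we see that $\gamma=1$ is good. Hence $h\in W^1_{p,\loc}$, and $h$ is $p$-harmonic.
\end{proof}

\begin{Le}\label{Log}
Let $\mu(\R^d)=1$, $0<t\leq1$, and $0<R\leq\infty$. If $\mu(B_R(c))\leq t$, then
\begin{equation}
\int_0^R\min\big(\tau(c,r),t\big)\frac{dr}r\lesssim t\log\frac2t.
\end{equation}
The same bound holds for the sum of $\min(\tau(c,2^k),t)$ over all $k$ with $2^k\leq R$.
\end{Le}
\begin{proof}
By~\eqref{TauInt}, the mass inside $B_R(c)$ contributes $O(t)$. The mass outside adds at most $(r/R)^\theta$ to $\tau(c,r)$, and $\int_0^1\min(\rho^\theta,t)\,d\rho/\rho\lesssim t\log(2/t)$. The sum is bounded by a multiple of the integral, again by~\eqref{TauInt}.
\end{proof}

The last lemma is a device from~\cite{BVS}.

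\begin{Le}\label{Constraint}
If $f\in L_1(\R^d,\R^\ell)$ and $\LL f=0$, then $\operatorname{dist}(a(c,r),\KK)\lesssim\mu(A_r(c))$.
\end{Le}
\begin{proof}
Assume $c=0$ and $r=1$. Any $b\perp\KK$ can be written as $b=\sum_\gamma L_\gamma^*b_\gamma$ with $|b_\gamma|\lesssim|b|$. Let $Q(x)=\sum_\gamma b_\gamma x^\gamma/\gamma!$, and let $\eta\in C_0^\infty(B_2)$ equal one on $B_1$. The function $\sum_\gamma L_\gamma^*\partial^\gamma(\eta Q)$ is orthogonal to $f$, equals $b$ on $B_1$, vanishes outside $B_2$, and is $O(|b|)$. Hence $|\langle b,a(0,1)\rangle|\lesssim|b|\,\mu(A_1(0))$.
\end{proof}

\end{document}
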